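# On the fluctuations of the Ziv–Merhav and Lempel–Ziv estimators: text or dictionary?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove central limit theorems for the Ziv–Merhav estimator of cross entropy and for the number of phrases in the LZ77 parsing. The sources satisfy an exponential decoupling condition, which covers positive Markov chains, their functions, and Hölder Gibbs measures. For two different sources, the fluctuations come from the dictionary. They have exact order $N^{-\gamma/2}/\log N$, where $\gamma<1$ solves a pressure equation, so the rate $N^{-1/2}$ is never attained. For a single source, they come from the text and coincide with those of the ideal code length. For the uniform source they are smaller, and we identify their Gaussian limit as well.

## 1 Introduction

Let $X=(X_t)_{t\in\mathbb Z}$ and $Y=(Y_t)_{t\in\mathbb Z}$ be independent stationary processes over an alphabet $\mathcal A$ with $d$ letters, $2\le d<\infty$. For a word $w$ of length $|w|$, let $P(w)$ and $Q(w)$ be the probabilities of $X_1^{|w|}=w$ and $Y_1^{|w|}=w$. One wishes to estimate the cross entropy
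$$H^{\rm cross}=\lim_{n\to\infty}-\frac1n\sum_{w\in\mathcal A^n}P(w)\log Q(w),$$
which equals the entropy $H$ of $X$ when $P=Q$.

A *dictionary* is a finite set of nonempty words that contains $\mathcal A$ and all subwords (blocks of consecutive letters) of its elements. The letters together with the subwords of a string $y$ form a dictionary $\mathcal D(y)$. We set
$$\mathcal D_N=\mathcal D(Y_1^N),\qquad L_{\mathcal D}=\max\{n: X_0^{n-1}\in\mathcal D\}.$$
The convergence $\log N/L_{\mathcal D_N}\to H^{\rm cross}$ is the match-length form of the waiting-time theorem. It goes back to Wyner and Ziv [WZ] and Shields [Sh] for $P=Q$. Kontoyiannis [Ko] proved it for $\psi$-mixing $Y$. Cristadoro, Degli Esposti, Jakšić and Raquépas [CDEJR] showed that decoupling can replace mixing.

A single match reads only $O(\log N)$ letters of $X$, and its error is typically of order $(\log N)^{-1/2}$ [Ko]. The estimators used in practice therefore chain many matches. Cut the *text* $X_1^N$ from left to right into *phrases*, each as long as possible subject to one of two rules.

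- Every phrase belongs to $\mathcal D_N$. This is the Ziv–Merhav parsing [ZM]. We denote its number of phrases by $\mathsf{zm}_N$, and the estimator is $\hat H_N=\mathsf{zm}_N\log N/N$.
- A phrase starting at $t$ belongs to $\mathcal D(X_1^{t-1})$. This is the LZ77 parsing [LZ, ZL], with $\mathsf{lz}_N$ phrases. Remark 8.1 covers its usual variants.

Ziv and Merhav proved that $\hat H_N\to H^{\rm cross}$ for Markov sources. Barnfield, Grondin, Pozzoli and Raquépas extended this to classes of decoupled sources [BGPR1], and to hidden Markov sources for a modified parsing [BGPR2, BGPR3]. These results are laws of large numbers. Finer results exist for a single match or waiting time [Ko, Wy, CR]. For the different parsing LZ78, central limit theorems were proved by Aldous and Shields [AS] and by Jacquet and Szpankowski [JS] for memoryless sources. Their proofs use a search tree built from independent strings, whereas the dictionaries above consist of overlapping subwords of one string. To our knowledge, no limit law was known for $\mathsf{zm}_N$ or $\mathsf{lz}_N$, even for coin tosses.

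We obtain both. Since $\hat H_N$ averages about $N/\log N$ matches, one might expect fluctuations of order $N^{-1/2}$. This fails whenever $P\ne Q$. All matches use the same dictionary. A word with $Q(w)\approx1/N$ belongs to it with probability bounded away from $0$ and $1$, and it changes the mean phrase length by about $P(w)$. These effects have total variance $\sum P(w)^2\asymp N^{-\gamma}$ with $\gamma<1$.

The main new tool is an exact formula for the change of the mean phrase length between two dictionaries (Proposition 4.2). It refines the familiar interlacing of left-to-right and right-to-left greedy parsings. We borrow the use of second differences in normal approximation from [Ch]. The use of slowly varying Poisson equations comes from stochastic approximation [BMP].

Section 2 introduces the decoupling condition and the waiting-time estimates. Section 3 states the results. Sections 4 and 5 study fixed and random dictionaries, and Section 6 completes the proofs. Examples and remarks follow in Sections 7 and 8.

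**Conventions.** The constants $c,C>0$ and $\theta\in(0,1)$ depend only on $P$ and $Q$, and $N$ is large. The symbol $\tilde O$ hides fixed powers of $\log N$. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$, and an event is negligible if its probability is. The variables below are bounded by powers of $N$, so negligible events contribute negligibly to their moments. We set
$$m=\lceil\log N\log\log N\rceil,\qquad k=\lceil\sqrt{\log N}\,\rceil .$$
Thus $\theta^m$ is negligible, $C^k=N^{o(1)}$, and $\theta^k$ decays faster than any power of $\log N$. A word is *rare* if $NQ(w)\le\log^2N$. We write $\mathbb E_X$ for expectation over $X$ with the dictionary fixed.

## 2 Decoupling and waiting times

Both $P$ and $Q$ are assumed to satisfy the following *exponential decoupling* condition.

**(ED)** Every word has positive probability and, for all possibly empty words $u,w,v$,
$$\left|\log\frac{P(uwv)P(w)}{P(uw)P(wv)}\right|\le C\theta^{|w|}.$$

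The condition is invariant under time reversal. It says that the conditional law of a letter given the past is positive and Hölder continuous, that is, $P$ is a Hölder Gibbs measure on the full shift. We always use the continuous versions of conditional laws. Enlarging $\theta$ if needed, we have three consequences for each source.

First, for words $u,v,w$ and a letter $a$,
$$P(uv)\asymp P(u)P(v),\qquad c\le \frac{P(wa)}{P(w)},\frac{P(aw)}{P(w)}\le\theta .\tag{2.1}$$
Second, by exponential $\psi$-mixing [Bo, Ch. 1], every nonnegative function $f$ of $X_{\ge s}$, $s\geq0$, satisfies
$$\big|\mathbb E[f\mid X_{\le0}]-\mathbb Ef\big|\le C\theta^s\,\mathbb Ef.\tag{2.2}$$
Third, by [CFF], there are an i.i.d. sequence $U$ and measurable maps $\Phi,\Phi_n$ such that
$$Y_t=\Phi(U_t,U_{t-1},\dots),\qquad \mathbb P\{Y_t\ne\Phi_n(U_{t-n}^t)\}\le C\theta^n.\tag{2.3}$$

For $j\ge0$, let $\mathcal S_j=\{w: e^{-j-1}<Q(w)\le e^{-j}\}$. For $q\in(0,1)$, let $\mathcal C_q$ consist of the words with $Q(w)\le q$ whose proper prefixes all have $Q$-probability above $q$. Every infinite sequence has exactly one prefix in $\mathcal C_q$, and $Q(w)\asymp q$ on $\mathcal C_q$.

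**Lemma 2.1.** *There is a unique $\gamma$ such that*
$$\lim_{n\to\infty}\frac1n\log\sum_{w\in\mathcal A^n}\frac{P(w)^2}{Q(w)^{\gamma}}=0.\tag{2.4}$$
*It lies in $(0,1]$, and $\gamma=1$ if and only if $P=Q$. Moreover, for some $\epsilon>0$,*
$$\sum_{w\in\mathcal S_j}P(w)\le C,\quad \sum_{w\in\mathcal S_j}P(w)^2\le Ce^{-\gamma j},\quad \sum_{w\in\mathcal C_q}P(w)^2\asymp q^\gamma,\quad P(w)^2\le CQ(w)^{\gamma+\epsilon}.$$

Part (i) of the next lemma combines the lower-decoupling argument of [Ko, CDEJR] with a second-moment bound; compare [GS].

**Lemma 2.2.**

*(i) If $1\le r\le\lceil1/Q(w)\rceil$, an occurrence of $w$ in $Y$ starts in $[1,r]$ with probability at least $crQ(w)$. The word $w$ is absent from $Y_1^n$ with probability at most $Ce^{-cnQ(w)}$.*

*(ii) Outside a negligible event, no rare word occurs more than $\log^4N$ times in $Y_1^N$.*

*(iii) There is $\eta>0$ with the following property. If $NQ(w)\le\eta$, $|w|\le N/2$ and the least period of $w$ exceeds $1/\eta$, then $\mathbb P\{w\in\mathcal D_N,\ wa\notin\mathcal D_N\}\ge cNQ(w)$ for every letter $a$.*

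*(iv) With $L=L_{\mathcal D_N}$, every moment of $\xi:=\log[NQ(X_0^L)]$ is bounded uniformly in $N$.*

*Proof of Lemma 2.1.* Let $S_n(s)=\sum_{w\in\mathcal A^n}P(w)^2Q(w)^{-s}$. By (2.1), $S_{n+n'}\asymp S_nS_{n'}$. Hence $S_n(s)\asymp e^{np(s)}$, where $p$ is continuous and strictly increasing. We have $p(0)<0$ by (2.1), and $p(1)\ge0$ by Cauchy–Schwarz. If $p(1)=0$, the likelihood ratios are bounded in $L^2(Q)$. Then $P\ll Q$ on $\mathcal A^{\mathbb N}$, and ergodicity gives $P=Q$. The converse is clear.

A limit point of the normalized weights in (2.4) is a probability measure $R$ on $\mathcal A^{\mathbb N}$ with $R(w)\asymp P(w)^2Q(w)^{-\gamma}$. Each sequence has at most $C$ prefixes in $\mathcal S_j$ and one in $\mathcal C_q$. Integrating these facts against $P$ and $R$ gives the first three estimates. Finally, $R(wa)\ge cR(w)$ for every letter $a$, so $R(w)\le(1-c)^{|w|}\le Q(w)^\epsilon$. ∎

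*Proof of Lemma 2.2.* (i) Let $S$ count the occurrences starting in $[1,r]$. Given one occurrence, another at distance $i$ has probability at most $\theta^i$ if $i\le|w|$, and at most $CQ(w)$ otherwise. Thus $\mathbb ES^2\le C\,\mathbb ES$, and $\mathbb P\{S>0\}\ge c\,\mathbb ES$.

Now cut $[1,n]$ into stretches of length $\lceil1/Q(w)\rceil+|w|\le C/Q(w)$. By (2.1), each stretch contains $w$ with conditional probability at least $c$, given the earlier ones.

(ii) It suffices to consider the $O(N)$ words of $\mathcal C_q$ with $q=N^{-1}\log^2N$. Their lengths are $O(\log N)$, so $\log^4N$ occurrences include $r\ge c\log^3N$ disjoint ones. This has probability at most $\binom Nr(Cq)^r$, which is negligible.

(iii) Fix a letter $a'\neq a$. Given that $wa'$ occurs at $t$, the expected number of other occurrences of $w$ in $Y_1^N$ is at most $C\theta^{1/\eta}+C\eta$. This is at most $1/2$ for small $\eta$. Sum over $t$ the probabilities of the disjoint events "$wa'$ occurs at $t$, and $w$ occurs nowhere else".

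(iv) Fix $X$ and let $r$ be large. If $\xi>r$, the longest prefix $w$ of $X_{\ge0}$ with $NQ(w)>e^r$ is absent from $Y_1^N$. This has probability at most $C\exp(-ce^r)$. If $\xi<-r$, the shortest prefix with $NQ(w)<Ce^{-r}$ is present. This has probability at most $Ce^{-r}$. ∎

## 3 Main results

**Theorem 3.1.** *Suppose that $P\ne Q$ satisfy (ED), and let $\gamma\in(0,1)$ solve (2.4). Then*
$$\mathbb E\hat H_N=H^{\rm cross}+O\Big(\frac1{\log N}\Big),\qquad \operatorname{Var}\hat H_N\asymp\frac{N^{-\gamma}}{\log^2N},\qquad \frac{\hat H_N-\mathbb E\hat H_N}{\sqrt{\operatorname{Var}\hat H_N}}\Rightarrow\mathcal N(0,1).$$

**Theorem 3.2.** *Suppose that $P=Q$ satisfies (ED), and let $Z_N$ be $\mathsf{zm}_N$ or $\mathsf{lz}_N$. Then $\mathbb EZ_N=NH/\log N+O(N/\log^2N)$ and*
$$\mathbb E\Big|(Z_N-\mathbb EZ_N)\log N+\log P(X_1^N)+NH\Big|=O\Big(\sqrt{\frac{N\log\log N}{\log N}}\Big).$$
*In particular,*
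$$\frac{\log N}{\sqrt N}(Z_N-\mathbb EZ_N)\Rightarrow\mathcal N(0,\sigma^2),\qquad\sigma^2=\lim_{N\to\infty}\frac1N\operatorname{Var}\log P(X_1^N).$$
*We have $\sigma>0$ unless $X$ is i.i.d. and uniform on $\mathcal A$.*

For the remaining case, let $E$ be an exponential variable of mean one, and put $s^2(t)=\operatorname{Var}\lfloor\log_d(t/E)\rfloor$. This function is continuous and positive, and it is periodic in $\log t$.

**Theorem 3.3.** *If $X$ and $Y$ are i.i.d. and uniform on $\mathcal A$, then*
$$\frac{\mathsf{zm}_N-\mathbb E\,\mathsf{zm}_N}{\sqrt{Ns^2(N)/\log_d^3N}}\Rightarrow\mathcal N(0,1),\qquad \frac{\mathsf{lz}_N-\mathbb E\,\mathsf{lz}_N}{\sqrt{\int_0^Ns^2(t)\,dt\,/\log_d^3N}}\Rightarrow\mathcal N(0,1).$$

Since $\mathsf{lz}_N$ involves $X$ alone, the first two theorems also describe the relative-entropy estimator $\hat D_N=(\mathsf{zm}_N-\mathsf{lz}_N)\log N/N$.

**Corollary 3.4.** *Assume (ED). If $P\ne Q$, then $(\hat D_N-\mathbb E\hat D_N)/\sqrt{\operatorname{Var}\hat H_N}\Rightarrow\mathcal N(0,1)$. If $P=Q$, then $\mathbb E|\hat D_N-\mathbb E\hat D_N|=o(N^{-1/2})$.*

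## 4 The mean phrase length

In this section dictionaries are deterministic. We compare them through
$$\rho(\mathcal D,\mathcal D')=\sum_{w\in\mathcal D\triangle\mathcal D'}P(w)=\mathbb E|L_{\mathcal D}-L_{\mathcal D'}|.$$
For a function $f$ of $X$, we write $f_t$ for its translate by $t$.

**Lemma 4.1.** *For every dictionary $\mathcal D$, there are $[0,1]$-valued functions $\alpha$ of $X_{\le0}$ and $\beta$ of $X_{\ge0}$ such that, almost surely,*
$$\sum_{t\le0}\alpha_t\mathbf 1\{X_t^0\in\mathcal D\}=1=\sum_{s\ge0}\beta_s\mathbf 1\{X_0^s\in\mathcal D\}.\tag{4.1}$$

*Proof.* Let $M$ exceed all word lengths in $\mathcal D$. Parse from right to left: set $s_0=M$, and let $s_{i+1}$ be the largest $s<s_i$ with $X_s^{s_i}\notin\mathcal D$.

If $s_i$ is the smallest nonnegative term, then $X_0^{s_i}\in\mathcal D$. For $j<i$, the word $X_0^{s_j}$ contains $X_{s_{j+1}}^{s_j}$ and so is not in $\mathcal D$. Thus exactly one term $s\ge0$ satisfies $X_0^s\in\mathcal D$.

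The indicator $\beta^M$ that $0$ is a term depends only on $X_0^M$, and we have shown that $\sum_s\beta_s^{M-s}\mathbf 1\{X_0^s\in\mathcal D\}=1$. Any weak $L^2$ limit point of the Cesàro means of $(\beta^M)_M$ serves as $\beta$. The construction of $\alpha$ is symmetric. ∎

Define the *mean phrase length* by $\ell(\mathcal D)=1/\mathbb E\beta$. The past, up to and including the first letter of the current phrase, evolves from phrase to phrase according to the Markov operator
$$\mathcal K_{\mathcal D}f(x)=\mathbb E\big[f(X_{\le L_{\mathcal D}})\mid X_{\le0}=x\big].$$

**Proposition 4.2.**

*(i) We have $\mathbb E\alpha=\mathbb E\beta$. The expected number of phrases of $X_1^n$ with respect to $\mathcal D$ is within $1$ of $n/\ell(\mathcal D)$.*

*(ii) For any two dictionaries,*
$$\ell(\mathcal D')-\ell(\mathcal D)=\sum_w(\mathbf 1_{\mathcal D'}-\mathbf 1_{\mathcal D})(w)\,\kappa(w)P(w),\tag{4.2}$$
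*where $\kappa(w)=\ell(\mathcal D')\ell(\mathcal D)\,\mathbb E[\alpha'\beta_{|w|-1}\mid X_0^{|w|-1}=w]$, with $\alpha'$ attached to $\mathcal D'$ and $\beta$ to $\mathcal D$. Consequently, $\ell$ is nondecreasing for inclusion and $C$-Lipschitz for $\rho$.*

*(iii) Let $\pi_{\mathcal D}$ have density $\ell(\mathcal D)\alpha$ with respect to the law of $X_{\le0}$. Then $\pi_{\mathcal D}$ is $\mathcal K_{\mathcal D}$-invariant. Moreover, $\mathbb E[\alpha\sum_{0\le s<L_{\mathcal D}}f_s]=\mathbb Ef$ for bounded $f$.*

*Proof.* By the second identity in (4.1),
$$\mathbb E\sum_{s\ge0}\alpha'\beta_s\mathbf 1\{X_0^s\in\mathcal D\}=\mathbb E\alpha'.$$
By stationarity and the first identity for $\mathcal D'$,
$$\mathbb E\sum_{s\ge0}\alpha'\beta_s\mathbf 1\{X_0^s\in\mathcal D'\}=\mathbb E\Big[\beta\sum_{s\ge0}\alpha'_{-s}\mathbf 1\{X_{-s}^0\in\mathcal D'\}\Big]=\mathbb E\beta.$$
Taking $\mathcal D'=\mathcal D$ gives $\mathbb E\alpha=\mathbb E\beta$. In general, subtracting and multiplying by $\ell(\mathcal D)\ell(\mathcal D')$ gives (4.2).

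Only words with $|w|\ge2$ contribute to (4.2). For these, $\alpha'$, the interior letters of $w$, and $\beta_{|w|-1}$ depend on disjoint intervals. Hence $0\le\kappa(w)\le C$ by (2.1), which proves (ii).

The $\beta_s$ sum to one over each complete phrase, and to at most one over the last phrase. This proves (i).

The last identity in (iii) follows from stationarity and (4.1) as above. Subtracting the first identity in (4.1) from its translate by $-1$ gives
$$\alpha=\sum_{n\ge1}\alpha_{-n}\mathbf 1\{X_{-n}^{-1}\in\mathcal D,\ X_{-n}^0\notin\mathcal D\}.$$
Multiplying by $f(X_{\le0})$ and using stationarity yields $\mathbb E[\alpha f]=\mathbb E[\alpha\,\mathcal K_{\mathcal D}f]$. ∎

Apply (iii) to $f=-\log Q(X_1\mid X_{\le0})$. Here $\mathbb Ef=H^{\rm cross}$ and $\sum_{s<L}f_s=\log N-\xi+O(1)$. By (2.2),
$$H^{\rm cross}\ell(\mathcal D_N)=\log N+O(1+\mathbb E_X|\xi|).$$
Lemma 2.2(iv) then gives
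$$\mu_N:=\mathbb E\,\ell(\mathcal D_N)=\frac{\log N}{H^{\rm cross}}+O(1).\tag{4.3}$$

## 5 Random dictionaries

Here $P=Q$ is allowed. We set $v_N=N^{-\gamma}+m/N$.

For $n\geq 2$, the words of length $n$ in $\mathcal D_N$ have total $P$-mass at most $\min(1,N\theta^n)$. Hence $\ell(\mathcal D_N)\le C\log N$, and words longer than $m$ carry negligible mass.

Split the variables $U$ of (2.3) into the blocks $(jm,(j+1)m]$, $0\le j\le N/m$, and treat $U_{\le0}$ as block $-1$. A superscript $j$ means that block $j$ has been replaced by an independent copy, and $\nabla_jF=F-F^j$. We use the Efron–Stein inequality and its extension to $p\ge2$ [BBLM, Thm. 2]:
$$\|F-\mathbb EF\|_p\le C_p\Big\|\Big(\sum_j(\nabla_jF)^2\Big)^{1/2}\Big\|_p.\tag{5.1}$$

Outside a negligible event, $Y^j$ and $Y$ agree on $[1,N]\setminus J_j$, where $J_j=(jm,(j+2)m]$. Let $\mathcal I_j$ be the family of subintervals of $[1,N]$ of length at most $m$ that meet $J_j$. They lie in $\tilde J_j=((j-1)m,(j+3)m]$. Put
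$$\tilde\Gamma_j=\sum_{I\in\mathcal I_j}P(Y_I)\mathbf 1\{Y_I\text{ is rare}\}.$$
Each family has $O(m^2)$ members, and each interval belongs to $O(1)$ families. By Cauchy–Schwarz and Lemmas 2.1 and 2.2(ii), outside a negligible event,
$$\sum_j\tilde\Gamma_j^2\le\tilde O(1)\sum_{w\text{ rare}}P(w)^2=\tilde O(N^{-\gamma}).\tag{5.2}$$

**Lemma 5.1.** *We have $\sum_j\mathbb E\rho(\mathcal D_N,\mathcal D_N^j)^2\le Cv_N$. If $F$ is $1$-Lipschitz for $\rho$, then $\operatorname{Var}F(\mathcal D_N)\le Cv_N$. Moreover, the event $|F(\mathcal D_N)-\mathbb EF(\mathcal D_N)|>N^{-\gamma/3}$ is negligible, uniformly in $F$.*

*Proof.* Fix an interval $O_j\subset[1,N]\setminus\tilde J_j$ of length at least $N/3$, and let
$$\Gamma_j=\sum_{I\in\mathcal I_j}P(Y_I)\mathbf 1\{Y_I\text{ does not occur in }Y_{O_j}\}.$$
Up to negligible errors, $\rho(\mathcal D_N,\mathcal D_N^j)\le\Gamma_j+\Gamma_j^j$. By (2.1) and Lemma 2.2(i),
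$$\mathbb E\Gamma_j^2\le C\sum_{I,I'\in\mathcal I_j}\mathbb E[f(Y_I)f(Y_{I'})],\qquad f(w)=P(w)e^{-cNQ(w)}.$$
Summation over the sets $\mathcal S_i$ shows that, for $x\geq0$,
$$\sum_uQ(u)P(u)e^{-xQ(u)}\le C\min(1,1/x).\tag{5.3}$$
Disjoint pairs $I,I'$ therefore contribute at most $Cm^2/N^2$.

For an intersecting pair, write $Y_{I\cup I'}=uwv$ with $w=Y_{I\cap I'}$. The two words are then $uw,wv$ or $w,uwv$. There are $O(m)$ positions for the union. We sum over $u$ and $v$ using (2.1) and (5.3), with $x=cNQ(w)$ in the first case and $x=0$ in the second. Intersecting pairs thus contribute at most
$$Cm\sum_wQ(w)P(w)^2\min\{1,(NQ(w))^{-2}\}\le Cm\sum_{i\ge0}e^{-(1+\gamma)i}\min\{1,e^{2i}N^{-2}\}.$$
This is $O(mN^{-1-\gamma})$ if $\gamma<1$, and $O(mN^{-2}\log N)$ if $\gamma=1$. Summing over the $O(N/m)$ blocks proves the first claim, and (5.1) gives the second.

There are $O(N)$ words that are not rare. Outside a negligible event, they all occur in every $Y_{O_j}$, and then $\Gamma_j\le\tilde\Gamma_j$. By (5.1) and (5.2), $\|F-\mathbb EF\|_p=\tilde O(N^{-\gamma/2})$ for each $p$. Markov's inequality concludes the proof. ∎

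For $v,v'\in\mathcal A^k$ and $L=L_{\mathcal D}$, define
$$K_{\mathcal D}(v,v')=\mathbb P\{X_{L-k+1}^L=v'\mid X_{-k+1}^0=v\},\qquad\bar K=\mathbb EK_{\mathcal D_N}.$$
We call the dictionary $\mathcal D$ of a string of length $N$ *good* if the following hold.

**(G1)** It contains every nonempty word that is not rare. In particular, $L_{\mathcal D}\ge c\log N\geq k$.

**(G2)** All entries of $K_{\mathcal D}-\bar K$ are at most $N^{-\gamma/4}$ in absolute value.

**(G3)** $\mathbb E_X\xi^2\le C_1$, where $C_1$ is a large constant.

**Lemma 5.2.** *Outside a negligible event, $\mathcal D_N$ is good. Moreover, $\bar K(v,v')\ge cP(v')$. For good $\mathcal D$ and every past $x$ ending in $v$,*
$$\mathbb P\{X_{L-k+1}^L=v'\mid X_{\le0}=x\}=\bar K(v,v')\,(1+O(\theta^k)).\tag{5.4}$$

*Proof.* Lemma 2.2(i) gives (G1). Each entry of $K_{\mathcal D}$ is $C$-Lipschitz by (2.2), so Lemma 5.1 gives (G2). The function $\mathbb E_X[\xi^2;L\le m]$ is $O(m^2)$-Lipschitz, has bounded mean, and differs negligibly from $\mathbb E_X\xi^2$. This gives (G3).

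Let $a$ be the last letter of $v$, and write $v'=v''a'$ with $a'\in\mathcal A$. Take $q=\eta'/(NQ(v'))=N^{-1+o(1)}$. For a small constant $\eta'$, all words $w=auv''$ with $u\in\mathcal C_q$ satisfy $c\le NQ(w)\le\eta$.

The words $u$ with a period at most $1/\eta$ are prefixes of boundedly many sequences, so their total $P$-mass is $o(1)$. For every other $u$, Lemma 2.2(iii) gives $w\in\mathcal D_N$ and $wa'\notin\mathcal D_N$ with probability at least $c$. In that case $X_0^{|w|}=auv'$ forces $L=|w|$. Hence $\bar K(v,v')\ge c\sum_uP(u)P(v')\ge cP(v')$, the sum being over these $u$.

Since $P(v')=N^{-o(1)}$, (5.4) follows from (G2) and (ED). ∎

For a function $f$ of the past, let $\operatorname{osc}f=\sup f-\inf f$. Let $[f]$ be the least constant such that $|f(x)-f(x')|\le[f]\theta^n$ whenever $x$ and $x'$ share their last $n\ge1$ letters.

**Lemma 5.3.** *For good $\mathcal D$ and $\mathcal K=\mathcal K_{\mathcal D}$,*
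$$\operatorname{osc}\mathcal Kf\le(1-c)\operatorname{osc}f+\theta^k[f],\qquad[\mathcal Kf]\le C\operatorname{osc}f+\theta^k[f].$$
*Hence, for a small constant $\epsilon_0$, the seminorm $|f|_*=\operatorname{osc}f+\epsilon_0[f]$ satisfies $|\mathcal Kf|_*\le(1-c/2)|f|_*$.*

*Proof.* By Lemma 5.2, the steps from any two pasts can be coupled so that the new pasts share their last $k$ letters with probability at least $c$. This gives the first bound.

If two pasts share their last $n\ge1$ letters, (ED) couples their entire futures with probability at least $1-C\theta^n$. The match lengths then agree and are at least $k$, so the new pasts share $n+k$ letters. This gives the second bound. ∎

We can now replace $\ell$ by a linear function of the dictionary.

**Proposition 5.4.** *There are deterministic numbers $\bar\kappa(w)\in[c,C]$, depending on $N$, such that $\Lambda(\mathcal D)=\sum_{w\in\mathcal D}\bar\kappa(w)P(w)$ satisfies*
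$$\operatorname{Var}\big(\ell(\mathcal D_N)-\Lambda(\mathcal D_N)\big)\le C\theta^{2k}v_N.$$
*If $X$ and $Y$ are i.i.d. uniform, one can take $\bar\kappa=1$.*

*Proof.* Let $\bar\pi$ be the invariant probability vector of $\bar K$. By Lemma 5.2, $\bar\pi(v)\ge cP(v)$, and $\bar K$ contracts total variation by a factor $1-c$. For good $\mathcal D'$, let $\pi^{(k)}$ be the law of the last $k$ letters under $\pi_{\mathcal D'}$. Invariance and (5.4) give $\|\pi^{(k)}-\pi^{(k)}\bar K\|_1=O(\theta^k)$. Therefore $\|\pi^{(k)}-\bar\pi\|_1=O(\theta^k)$.

For $|w|=n>k$,
$$\ell(\mathcal D')\,\mathbb E[\alpha'\mid X_0^{n-1}=w]=\int\frac{\mathbb P\{X_0^{n-1}=w\mid X_{\le0}=x\}}{P(w)}\,\pi_{\mathcal D'}(dx).$$
By (ED), the integrand is within $O(\theta^k)$ of $g_w(v)=\mathbb P\{X_0^{n-1}=w\mid X_{-k+1}^0=v\}/P(w)$, where $x$ ends in $v$. We have $0\le g_w\le C$ and $\sum_vP(v)g_w(v)=1$. The integral therefore equals $\bar\alpha(w)+O(\theta^k)$, where
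$$\bar\alpha(w)=\sum_v\bar\pi(v)g_w(v)\in[c,C].$$

Apply the same argument to the time-reversed sources. It gives numbers $\bar\beta(w)\in[c,C]$ with $\ell(\mathcal D)\,\mathbb E[\beta_{n-1}\mid X_0^{n-1}=w]=\bar\beta(w)+O(\theta^k)$, provided the reversal of $\mathcal D$ is good for those sources.

By (ED), past and future are independent given $w$, up to a factor $e^{O(\theta^n)}$. Thus the coefficient in (4.2) is $\kappa(w)=\bar\alpha(w)\bar\beta(w)+O(\theta^k)$. Set $\bar\kappa=\bar\alpha\bar\beta$ for $|w|>k$, and $\bar\kappa=1$ otherwise. Outside a negligible event,
$$|\nabla_j(\ell-\Lambda)|\le C\theta^k\rho(\mathcal D_N,\mathcal D_N^j).$$
The variance bound follows from (5.1) and Lemma 5.1.

In the uniform case, $g_w(v)$ depends only on the last letter of $v$. By symmetry that letter is uniform under $\bar\pi$, so $\bar\alpha=\bar\beta=1$. ∎

## 6 Proofs of the main results

### 6.1 Proof of Theorem 3.1

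**Step 1: Reduction to a linear statistic.** Since dictionaries are closed under subwords, the greedy parsing has the least possible number of phrases. Altering $2m$ consecutive letters of the text therefore changes $\mathsf{zm}_N$ by $O(m)$. Applying (5.1) to the representation (2.3) of $X$ gives $\operatorname{Var}(\mathsf{zm}_N\mid Y)\le CNm$. By Proposition 4.2(i),
$$\Big\|\hat H_N-\frac{\log N}{\ell(\mathcal D_N)}\Big\|_2=\tilde O(N^{-1/2}).\tag{6.1}$$

Let $\mathcal R$ be the set of rare words of length at most $m$, and let
$$F=\sum_{w\in\mathcal R}\bar\kappa(w)P(w)\mathbf 1\{w\in\mathcal D_N\}.$$
By (G1), $\Lambda(\mathcal D_N)-F$ is constant up to a negligible error. By Lemma 5.1, $\ell(\mathcal D_N)-\mu_N$ is $O(N^{-\gamma/2})$ in $L^2$, and $O(N^{-\gamma/3})$ outside a negligible event. We expand $1/\ell$ around $\mu_N$ and use Proposition 5.4. Since $\gamma<1$, we obtain in $L^2$
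$$\hat H_N=\frac{\log N}{\mu_N}-\frac{\log N}{\mu_N^2}(F-\mathbb EF)+o\Big(\frac{N^{-\gamma/2}}{\log N}\Big).$$
Lemma 5.1 also gives $\operatorname{Var}F\le CN^{-\gamma}$. In view of (4.3), it remains to prove the matching lower bound and the asymptotic normality of $F$.

**Step 2: Lower bound on the variance.** Let $B\subset[1,N]$ be an interval of length $3m$. Resample $U_B$ to obtain $Y'$ and its dictionary $\mathcal D'$. Both are independent of $U_B$. Then $\phi_B:=\mathbb E[F\mid U_B]-\mathbb EF$ equals
$$\sum_{w\in\mathcal R}\bar\kappa(w)P(w)\Big(\mathbb P\{w\in\mathcal D_N\setminus\mathcal D'\mid U_B\}-\mathbb P\{w\in\mathcal D'\setminus\mathcal D_N\mid U_B\}\Big).$$
Outside a negligible event, a word of $\mathcal R\cap(\mathcal D'\setminus\mathcal D_N)$ starts in $Y'$ at one of $5m$ prescribed sites. The negative terms therefore total at most $Cm\sum_{w\in\mathcal R}P(w)Q(w)=\tilde O(1/N)$, up to a negligible $L^2$ error.

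By (2.3), the restriction of $Y$ to the last $2m$ sites of $B$ equals a $U_B$-measurable word $\hat Y$ outside a negligible event. Let $\mathcal C=\mathcal C_{1/(2N)}\subset\mathcal R$. Each $w\in\mathcal C$ lies in $\mathcal D'$ with probability at most $1/2$. Hence, up to a negligible $L^2$ error,
$$\phi_B\ge c\sum_{w\in\mathcal C}P(w)\mathbf 1\{w\text{ occurs in }\hat Y\}-\tilde O(1/N).$$
Keeping only diagonal terms and using Lemmas 2.2(i) and 2.1, the second moment of this sum is at least
$$c\sum_{w\in\mathcal C}P(w)^2mQ(w)\ge cmN^{-1-\gamma}.$$
As $\gamma<1$, it follows that $\mathbb E\phi_B^2\ge cmN^{-1-\gamma}$. For disjoint intervals $B$, the $\phi_B$ are projections of $F-\mathbb EF$ onto orthogonal subspaces. Summing over $\lfloor N/(3m)\rfloor$ such intervals gives $\operatorname{Var}F\ge cN^{-\gamma}$.

**Step 3: Normality.** Let $\mathcal G_i$ be generated by the blocks up to $i$. The martingale differences of $F$ are $\Delta_i=\mathbb E[\nabla_iF\mid\mathcal G_i]$. Outside a negligible event, $|\nabla_iF|\le C(\tilde\Gamma_i+\tilde\Gamma_i^i)$. Consequently, outside a negligible event,
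$$\max_i|\Delta_i|\le b:=Cm^2\max_{w\in\mathcal R}P(w)=\tilde O(N^{-(\gamma+\epsilon)/2}).$$
By the martingale central limit theorem [HH, Thm. 3.2], it suffices to show that $V=\sum_i\Delta_i^2$ satisfies $V/\mathbb EV\to1$ in probability. We prove that $\operatorname{Var}V=o(N^{-2\gamma})$.

Outside a negligible event, $|\nabla_jV|\le2b\sum_{i\ge j}|\nabla_j\Delta_i|$. For $j\le i\le j+4$, we use $\|\nabla_j\Delta_i\|_2\le2\|\Delta_i\|_2$. For larger $i$, the variable $\nabla_j\Delta_i$ is the conditional expectation of $\nabla_j\nabla_iF$ given $\mathcal G_i$ and the new copy of block $j$. These $\sigma$-fields increase with $i$, so the dual form of Doob's $L^2$ inequality gives
$$\Big\|\sum_{i>j+4}|\nabla_j\Delta_i|\Big\|_2\le2\Big\|\sum_{i>j+4}|\nabla_j\nabla_iF|\Big\|_2.$$

For such $i$, the intervals $\tilde J_i$ and $\tilde J_j$ are disjoint. Outside a negligible event, a word $w$ can contribute to $\nabla_j\nabla_iF$ only if both of the following hold:

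- $w$ occurs in $Y$ or $Y^j$ on an interval of $\mathcal I_j$;
- $w$ occurs in $Y$ or $Y^i$ on an interval of $\mathcal I_i$.

For each rare $w$, the second condition holds for only $\tilde O(1)$ indices $i$, again outside a negligible event. For $Y$ this is Lemma 2.2(ii). For $Y^i$, resample at once all blocks in one residue class modulo $10$. The resulting process has the law of $Y$. Outside a negligible event, it agrees with $Y^i$ on $\tilde J_i$ for every $i$ in that class. So Lemma 2.2(ii) applies again.

Hence $\sum_{i>j+4}|\nabla_j\nabla_iF|\le\tilde O(1)(\tilde\Gamma_j+\tilde\Gamma_j^j)$. By (5.1) and (5.2),
$$\operatorname{Var}V\le\tilde O(b^2N^{-\gamma})=\tilde O(N^{-2\gamma-\epsilon}).\qquad∎$$

### 6.2 Proof of Theorem 3.2

Now $P=Q$ and $\gamma=1$.

**Step 1: Two correctors.** Let $\iota_s=-\log P(X_s\mid X_{<s})$. By (ED) and (2.2), the series $u=\sum_{s\ge1}\mathbb E[\iota_s-H\mid X_{\le0}]$ converges uniformly. Gordin's martingale
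$$M_t=\sum_{s=1}^t(\iota_s-H)+u_t-u_0=-\log P(X_1^t)-tH+O(1)$$
has bounded stationary ergodic increments. Thus $M_N/\sqrt N\Rightarrow\mathcal N(0,\sigma^2)$. If $\sigma=0$, then $P(w)\asymp e^{-H|w|}$ for all words. This forces $H=\log d$, so $X$ is i.i.d. uniform.

Let $\mathcal D$ be a good dictionary of a string of length $n$, where $\log n\asymp\log N$. Put $r(x)=\mathbb E[L_{\mathcal D}\mid X_{\le0}=x]$. The length $L=L_{\mathcal D}$ is a bounded stopping time and, with $\xi=\log[nP(X_0^L)]$,
$$M_L=\log n-\xi-HL+O(1).\tag{6.2}$$
Optional stopping, (G3) and (2.2) give $Hr=\log n+O(1)$. So $\operatorname{osc}r\le C$. By (ED), $[r]\le C\log N$, and Lemma 5.3 then gives $|\mathcal Kr|_*\le C$.

By Proposition 4.2(iii), $\int r\,d\pi_{\mathcal D}=\ell(\mathcal D)$. Hence $\sum_{i\ge0}(\mathcal K^ir-\ell(\mathcal D))$ converges uniformly. Subtract its value at a fixed reference past to obtain $h=h_{\mathcal D}$. Then
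$$h-\mathcal Kh=r-\ell(\mathcal D),\qquad\sup|h|\le C,\qquad|h|_*\le C\log N.$$

Let primes refer to a second such dictionary. Modulo constants,
$$h'-h=\sum_{i\ge0}(\mathcal K')^ie,\qquad e=r'-r+(\mathcal K'-\mathcal K)h.$$
We have $\sup|e|\le C\rho(\mathcal D,\mathcal D')$ by (2.2), and $|e|_*\le C\log N$. Use the first bound for $i\le C\log N$, and the second with Lemma 5.3 for larger $i$. This yields
$$\sup|h'-h|\le C\rho(\mathcal D,\mathcal D')\log N+N^{-2}.\tag{6.3}$$

**Step 2: Martingale approximation of the phrase count.** Parse the infinite sequence $X_{\ge1}$, and let $T_1<T_2<\cdots$ be the starting points of the phrases. They are stopping times for $\mathcal F_t=\sigma(Y,X_{\le t})$, and $Z_N=\#\{j:T_j\le N\}$.

Let $\mathcal E_t$ be the dictionary used by a phrase starting at $t$. It has the law of $\mathcal D_{n(t)}$, where $n(t)=N$ for $\mathsf{zm}_N$ and $n(t)=t-1$ for $\mathsf{lz}_N$. Both $\ell_t=\ell(\mathcal E_t)$ and $\bar\ell_t=\mu_{n(t)}$ are nondecreasing in $t$.

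Outside a negligible event, $\mathcal E_t$ is good for all $N^{1/4}\le t\le2N$, and all phrases starting by time $N$ have length at most $m$. Call $j$ *active* if $N^{1/4}\le T_j\le N$ and $\mathcal E_{T_j}$ is good. By (G1), active phrases have length at least $g=\lfloor c\log N\rfloor$. All sums over $j$ below run over active indices.

With $h_j=h_{\mathcal E_{T_j}}$, set
$$\Delta_j=T_{j+1}-T_j-\ell_{T_j}+h_j(X_{\le T_{j+1}})-h_j(X_{\le T_j}).$$
The dictionary $\mathcal E_{T_j}$ is $\mathcal F_{T_j}$-measurable, and Step 1 holds for every past. Hence $\mathbb E[\Delta_j\mid\mathcal F_{T_j}]=0$. We sum over $j$ the identity
$$1=\frac{T_{j+1}-T_j}{\bar\ell_{T_j}}-\frac{\Delta_j}{\bar\ell_{T_j}}+\frac{h_j(X_{\le T_{j+1}})-h_j(X_{\le T_j})}{\bar\ell_{T_j}}-\frac{\ell_{T_j}-\bar\ell_{T_j}}{\bar\ell_{T_j}}.$$

- By monotonicity, the first terms sum to $A_N+\tilde O(1)$, where $A_N=\sum_{N^{1/4}\le t\le N}1/\bar\ell_t$.
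- The third terms sum to $\tilde O(1)$, by summation by parts and (6.3). Indeed, the dictionaries increase, so their successive $\rho$-distances add up to $O(\log N)$.
- For the fourth terms, compare the value at $T_j$ with the average over $[T_j,T_j+g)$. By monotonicity the errors telescope, so
$$\sum_j|\ell_{T_j}-\bar\ell_{T_j}|\le\frac1g\sum_{N^{1/4}\le t\le2N}|\ell_t-\bar\ell_t|+O(\log N).$$

Since $\bar\ell_t\asymp\log N$ in this range,
$$\mathbb E\Big|Z_N-A_N+\sum_j\frac{\Delta_j}{\bar\ell_{T_j}}\Big|\le CN^{1/4}+\frac C{\log^2N}\sum_{N^{1/4}\le t\le2N}\sqrt{\operatorname{Var}\ell_t}.\tag{6.4}$$
By Lemma 5.1, the right-hand side is $O(\sqrt{Nm}/\log^2N)$. The same bound follows for $\mathbb EZ_N-A_N$. By (4.3), $A_N=NH/\log N+O(N/\log^2N)$.

**Step 3: Identification of the martingale.** Let $\xi_j$ be the variable $\xi$ of the $j$th phrase. By (6.2), the martingale difference $H\Delta_j+M_{T_{j+1}}-M_{T_j}$ equals $-\xi_j+O(1)$ plus an $\mathcal F_{T_j}$-measurable term. Its conditional variance is therefore bounded, by (G3) and (2.2). There are $O(N/\log N)$ active indices. Hence, in $L^2$,
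$$-\sum_j\frac{\Delta_j}{\bar\ell_{T_j}}=\sum_s\omega_s(M_s-M_{s-1})+O\Big(\frac{\sqrt N}{\log^{3/2}N}\Big).$$
Here $\omega_s=1/(H\bar\ell_{T_j})$ if $T_j<s\le T_{j+1}$ with $j$ active, and $\omega_s=0$ otherwise.

These weights are predictable and bounded. Outside a negligible event, they vanish for $s>N+m$, and (4.3) gives
$$\Big|\omega_s-\frac1{\log N}\Big|\le C\,\frac{1+\log(N/s)}{\log^2N},\qquad N^{1/4}+m<s\le N.$$
The martingale transform is thus $M_N/\log N+O(\sqrt N/\log^2N)$ in $L^2$. Together with (6.4), this proves the theorem. ∎

### 6.3 Proof of Theorem 3.3

**Step 1: A sharper bound for the dictionary.** We claim that $\operatorname{Var}\ell(\mathcal D_N)=o(\log N/N)$. By Proposition 5.4, it suffices to prove this for $\sum_{n\ge2}d^{-n}D_n$, where $D_n$ is the number of distinct words of length $n$ in $Y_1^N$.

Put $\tau=Nd^{-n}$, and cut $[1,N]$ into blocks of length $n$. For a given block, let $G$ count the words of length $n$ that occur in $Y_1^N$, but only on intervals meeting the block. Then $D_n-G$ does not depend on the block. By the Efron–Stein inequality, $\operatorname{Var}D_n$ is at most the sum of $\operatorname{Var}G$ over the blocks.

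We have $G\le2n$, and $\mathbb EG\le Cne^{-c\tau}$ by Lemma 2.2(i). Therefore
$$\operatorname{Var}(d^{-n}D_n)\le C\frac nN\tau^2e^{-c\tau}.$$
By Minkowski's inequality, the lengths with $\tau\notin[1/R,R]$ contribute at most $\varepsilon_R\sqrt{\log N/N}$ to the standard deviation, where $\varepsilon_R\to0$ as $R\to\infty$. It remains to show that $\operatorname{Var}G=o(n^2)$ when $\tau\in[1/R,R]$. The $O(1)$ blocks at the ends can be ignored.

Call a set $\mathcal W$ of one or two words of length $n$ *sparse* if no two occurrences of its words can start at distance between $1$ and $\sqrt n$. For such a set, the Chen–Stein bound [AGG, Thm. 1] gives
$$\mathbb P\{\text{no word of }\mathcal W\text{ starts at any of }N-O(n)\text{ given sites}\}=e^{-\tau|\mathcal W|}+o(1).\tag{6.5}$$
Indeed, its two error terms are $O(Nnd^{-2n})$ and $O(Nd^{-n-\sqrt n})$.

Let $w_1,\dots,w_{2n-1}$ be the words on the intervals meeting the block, and let $W$ be the union of these intervals. With probability $1-o(1)$, no word of length $\lceil n/2\rceil$ is repeated within distance $n$ of $W$. In that case, $G$ counts the $w_i$ that occur on no interval disjoint from $W$. If there is no such repetition inside $W$, then $\{w_i,w_{i'}\}$ is sparse whenever $|i-i'|>\sqrt n$. Conditioning on $Y_W$ and applying (6.5), we find that the two absence indicators have covariance $o(1)$. Thus $\operatorname{Var}G=o(n^2)$, and the claim follows.

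The right-hand side of (6.4) is now $o(\sqrt N/\log^{3/2}N)$.

**Step 2: The conditional variances.** With probability $1-o(1)$, the set $\{X_0^{n-1}\}$ is sparse. Hence (6.5) gives $\mathbb P\{L_{\mathcal D_N}\ge n\}=1-e^{-\tau}+o(1)$ for $\tau\in[1/R,R]$. This is the tail of $\lfloor\log_d(N/E)\rfloor$. By Lemma 2.2(iv), the moments of $L_{\mathcal D_N}-\log_dN$ are bounded, so
$$\operatorname{Var}L_{\mathcal D_N}=s^2(N)+o(1).$$

Apply Lemma 5.1 to $\mathbb E_X[\min(L,m)^p\mid X_0=a]$ for $p=1,2$. By symmetry, the means of these quantities do not depend on $a$. Moreover, $r$ and $h$ now depend only on the last letter of the past. Outside a negligible event, we therefore have $\operatorname{osc}r=o(1)$, $\sup|h_j|=o(1)$, and
$$\mathbb E[\Delta_j^2\mid\mathcal F_{T_j}]=s^2(n(T_j))+o(1),$$
uniformly over active $j$.

By Theorem 3.2, $\mathsf{zm}_N\sim N/\log_dN$ and $\mathsf{lz}_{\lfloor xN\rfloor}\sim xN/\log_dN$ in probability, for each $x\in(0,1]$. The functions $x\mapsto s^2(xN)$ are uniformly bounded above and below, and equicontinuous away from $0$. Together with (4.3), this gives
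$$\sum_j\frac{\mathbb E[\Delta_j^2\mid\mathcal F_{T_j}]}{\bar\ell_{T_j}^{\,2}}\sim\frac{Ns^2(N)}{\log_d^3N}\quad\text{or}\quad\frac{\int_0^Ns^2(t)\,dt}{\log_d^3N}$$
in probability, for $\mathsf{zm}_N$ and $\mathsf{lz}_N$ respectively. Since $\mathbb E[\Delta_j^4\mid\mathcal F_{T_j}]=\tilde O(1)$, the conditional Lindeberg condition holds. The martingale central limit theorem [HH, Cor. 3.1] and (6.4) complete the proof. ∎

## 7 Examples

**Example 1.** For memoryless sources with positive letter probabilities $p_a$ and $q_a$, equation (2.4) reads $\sum_ap_a^2q_a^{-\gamma}=1$. If $Y$ is uniform, $\gamma$ is the collision entropy of $p$ in base $d$. For a coin with bias $0.9$ parsed against a fair coin, $\gamma\approx0.286$. The standard deviation of $\hat H_N$ then decays roughly like $N^{-0.143}/\log N$.

**Example 2.** Markov chains with positive transition matrices $(p_{ab})$ and $(q_{ab})$ satisfy (ED). Here $\gamma$ is the value at which the matrix $(p_{ab}^2q_{ab}^{-\gamma})$ has spectral radius one. Surjective functions of positive Markov chains also satisfy (ED), by Birkhoff's contraction of positive matrix products. Such processes need not be Markov of any order.

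**Example 3.** Let $Q$ be the time reversal of a source $P$ satisfying (ED). Then $H^{\rm cross}-H$ is the entropy production. Corollary 3.4 describes its estimation from two independent samples. The fluctuations are $o(N^{-1/2})$ if $P$ is reversible. Otherwise they exceed $N^{-1/2}$ by a power of $N$.

## 8 Remarks

**Remark 8.1. Variants of the parsing.** In [LZ, ZL] and in the modified parsing of [BGPR2], each phrase also includes the letter that ends the match. This is greedy parsing with the dictionary $\mathcal D^+=\mathcal A\cup\{wa:w\in\mathcal D,\ a\in\mathcal A\}$. The map $\mathcal D\mapsto\mathcal D^+$ preserves $\rho$ and increases $L$ by one. Up to a constant, $\Lambda(\mathcal D^+)$ is a linear statistic of $\mathcal D$ of the same form as $\Lambda$. In the proof of Lemma 5.2, one removes the last letter of $w$, or its first letter for the reversed dictionary. The other arguments are unchanged, so all three theorems hold for this variant.

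One may also let an LZ77 phrase overlap its earlier copy. Greedy parsing remains optimal. The count therefore decreases by at most the total length of the phrases that need an overlap. Outside a negligible event, such a match starting at $t\ge N^{1/4}$ has length at most $m$, is rare for the sample size $t-1$, and continues one of $m$ periodic patterns determined by $X_{<t}$. This has probability $\tilde O(1/t)$. The two counts thus differ by $O(N^{1/4})$ in $L^1$. In particular, Theorems 3.2 and 3.3 apply to the Lempel–Ziv complexity of [LZ].

**Remark 8.2. Shorter texts.** Suppose that a text of length $n$, with $N^{\gamma+\delta}\le n\le N$ for some $\delta>0$, is parsed against $\mathcal D_N$. Normalize the phrase count by $\log N/n$. The error in (6.1) becomes $\tilde O(n^{-1/2})$, so Theorem 3.1 holds with the same asymptotic variance. For $P\ne Q$, a polynomially small fraction of the text is thus asymptotically as accurate as the whole.

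**Remark 8.3. Scope.** The limit theorems are centred at the mean. Our bound $O(1/\log N)$ on the bias is much larger than the fluctuations, so they do not by themselves give confidence intervals for $H^{\rm cross}$. Condition (ED) is also stronger than the weak lower decoupling of [CDEJR]. In particular, we do not treat sources with forbidden words, such as periodic chains.
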